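\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lf}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{The number of strategies needed to play all stochastic games of a given shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neyman asked whether nearly optimal strategies in a zero-sum stochastic game can be chosen independently of small perturbations of the transition probabilities. We show that they cannot when these probabilities are allowed to tend to zero, and we determine how much a player has to know about them. Fix the states, the actions and the accuracy, and consider all games whose nonzero transition probabilities are at least $\delta$. A list of $O((\log 1/\delta)^D)$ strategies contains a nearly optimal one for each of these games, where $D$ is an explicit function of the numbers of actions. The exponent is optimal for every accuracy in $(0,1)$, provided that two of the states are controlled by a single player.
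\end{abstract}

\maketitle

\section{Introduction}

Every zero-sum stochastic game with finitely many states and actions has a uniform value~\cite{MN}. Thus, for each $\eps>0$, a player has one strategy that is $\eps$-optimal for all sufficiently long horizons, and he does not need to know how long the game lasts. This strategy is, however, computed from the transition probabilities. Neyman~\cite[Section~8]{Ney} considers a sequence of games that differ only in their transitions, and asks whether the dependence of the strategies on the member of the sequence can be removed. We study this question in the following form, which puts no restriction on the way in which the transition probabilities converge.

\begin{question}\label{q:robust}
Let $(\Gamma_l)$ be a convergent sequence of stochastic games with the same states and actions, whose values converge to the value of the limit game. Given $\eps>0$, is there one strategy that is $\eps$-optimal in $\Gamma_l$ for all large $l$?
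\end{question}

Solan~\cite{Sol} proved that the value changes little when the transition probabilities are perturbed by small \emph{relative} errors. This leaves out rare transitions whose order of magnitude is unknown. A player could hope to compensate for this ignorance by observing the play, as he compensates for his ignorance of the horizon. Our first result shows that he cannot.

\begin{theorem}\label{th:sequence}
For every $v\in[1/2,1)$ there is a convergent sequence $(\Gamma_l)$ of stochastic games with payoffs in $[0,1]$, one nonabsorbing state, and two actions for each player, which has the following properties. Starting from that state, every finite-horizon value of every $\Gamma_l$, and of the limit game, equals $v$. However, for every strategy $\sigma$ of the maximizer, the long-run payoff that $\sigma$ guarantees in $\Gamma_l$ tends to $0$ in Ces\`aro mean as $l\to\infty$.
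\end{theorem}

In particular, no finite list of strategies is adequate for this sequence. This raises the problem of finding how fast the list must grow. Fix a finite set of states $S$ and finite action sets $I_s$ and $J_s$ of the two players at each state $s$. We call these data the \emph{shape} of the game, and we put
\[
k_s=\min(|I_s|,|J_s|),\qquad D=\sum_{s\in S}(k_s-1).
\]
Let $\G(\delta)$ be the set of games of this shape whose payoffs belong to $[0,1]$ and whose nonzero transition probabilities are at least $\delta$. Let $\mathcal N(\eps,\delta)$ be the least cardinality of a set of strategies of the maximizer that contains an $\eps$-optimal strategy for every game in $\G(\delta)$. The strategies may use the whole history of the play. Our main result is the following.

\begin{theorem}\label{th:main}
Fix a shape and a number $\eps\in(0,1)$. Then
\[
\mathcal N(\eps,\delta)=O\bigl((\log 1/\delta)^D\bigr)\qquad\text{as }\delta\to0.
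\]
If at least two states satisfy $k_s=1$, then $\mathcal N(\eps,\delta)=\Theta\bigl((\log 1/\delta)^D\bigr)$.
\end{theorem}

The two special states only serve as a winning and a losing sink. For such shapes, $D\log_2\log(1/\delta)+O(1)$ bits of information about the game are therefore necessary and sufficient for nearly optimal play. For comparison, a game with $N$ states and $k$ actions per player has $N(N-1)k^2$ free transition probabilities, whereas $D=N(k-1)$.

The lower bound uses a family of games in which the players have to balance rare events of very different probabilities. The minimizer plays the Perron vector of a likelihood-weighted sum of their transition matrices. The maximizer is then unlikely to win before the play has been absorbed in most games of the family.

The upper bound combines three known ideas. The first is to write discounted payoffs as sums over forests, following Freidlin and Wentzell~\cite{FW} and Solan~\cite{Sol}. The second is to replace the discounted optimal strategies by monomials in the discount rate, as done by Oliu-Barton~\cite{OB} and by Frederiksen and Miltersen~\cite{FMmon}. The third is the counter of Mertens and Neyman~\cite{MN}. What we add is a bound on the coefficients of the monomials that is uniform over $\G(\delta)$, together with a version of the counter that uses only a bounded amount of further information about the game.

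Among earlier works, Solan and Vieille~\cite{SV} showed how to compute uniformly $\eps$-optimal strategies of a given game. Frederiksen and Miltersen~\cite{FMapp} rounded stationary strategies of concurrent reachability games to floating-point numbers, which is the idea behind a count such as ours in that special case. In general stochastic games, stationary strategies do not suffice. Hansen, Kouck\'y and Miltersen~\cite{HKM} proved that good strategies may have to use very small probabilities in a known game. Our lower bound instead concerns information about the game, and it allows arbitrary probabilities and memory.

\section{Preliminaries}

\subsection{Stochastic games}

We write $N=|S|$ and $\A=\{(s,i)\colon s\in S,\ i\in I_s\}$. A game $\Gamma$ consists of payoffs $g(s,i,j)\in[0,1]$ and transition probabilities $q(s'\mid s,i,j)$. At stage $t$, the players know the current state $s_t$ and all earlier states and actions. They independently choose $i_t\in I_{s_t}$ and $j_t\in J_{s_t}$, the minimizer pays $g_t=g(s_t,i_t,j_t)$ to the maximizer, and the next state has law $q(\cdot\mid s_t,i_t,j_t)$. A strategy maps histories to mixed actions, so the set of strategies depends only on the shape.

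Given strategies $\sigma,\tau$ of the maximizer and the minimizer, and an initial state $s$, we put
\[
\gamma_n(s,\sigma,\tau)=\E\Bigl[\frac1n\sum_{t=1}^n g_t\Bigr].
\]
For $\theta>0$, the \emph{$\theta$-discounted payoff} is $\E[\sum_t\lambda(1-\lambda)^{t-1}g_t]$, where $\lambda=\theta/(1+\theta)$. We use the following classical facts.

\begin{theorem}[\cite{Sha,SS,BK,MN}]\label{th:classical}
The $\theta$-discounted game has a value $v_\theta\in[0,1]^S$, and the maximizer has a stationary strategy, optimal for all initial states, that uses at most $k_s$ actions at each state $s$. The limit $v=\lim_{\theta\to0}v_\theta$ exists and is the uniform value of the game.
\end{theorem}

Here the bound on the supports is obtained by choosing an extreme optimal strategy in each of Shapley's matrix games.

We say that $\sigma$ is \emph{$\eps$-optimal} if $\liminf_n\inf_\tau\gamma_n(s,\sigma,\tau)\ge v(s)-\eps$ for all $s$. For the lower bounds we use the larger quantity
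\[
\omega(s,\sigma)=\inf_\tau\limsup_n\gamma_n(s,\sigma,\tau),
\]
which we call the \emph{payoff guaranteed} by $\sigma$. An $\eps$-optimal strategy satisfies $\omega(s,\sigma)\ge v(s)-\eps$.

\subsection{Discounted payoffs and forests}

A \emph{weight vector} is a vector $a\in\R_{\ge0}^{\A}$ such that $A_s=\sum_i a_{si}>0$ for all $s$. It defines the stationary strategy that plays $i$ at $s$ with probability $a_{si}/A_s$. If $j\in\prod_sJ_s$ is a pure stationary strategy of the minimizer, we denote by $\pi_\theta(s,a,j)$ the resulting $\theta$-discounted payoff.

A \emph{forest} $F$ is an acyclic directed graph on $S$ in which each state $u$ has at most one successor $F(u)$. The states without a successor are its \emph{roots}, and $r(F)$ is their number. Let $\Phi$ be the finite set of pairs $\phi=(F,i)$, where $F$ is a forest and $i\in\prod_uI_u$. We put
\begin{equation}\label{eq:weights}
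m_\phi=\theta^{r(F)}\prod_{u\in S}a_{u i_u}\prod_{u\text{ not a root}}q\bigl(F(u)\mid u,i_u,j_u\bigr),
\qquad g_\phi=g(\rho,i_\rho,j_\rho),
\end{equation}
where $\rho$ is the root that is reached from $s$ in $F$.

\begin{lemma}\label{le:forest}
We have $\pi_\theta(s,a,j)=\sum_\phi m_\phi g_\phi\big/\sum_\phi m_\phi$.
\end{lemma}

\begin{proof}
Let $P$ be the transition matrix induced by $a$ and $j$, and let $\bar g$ be the vector of expected stage payoffs. The vector of discounted payoffs is $\theta(\theta I+I-P)^{-1}\bar g$. Give a forest $F$ the weight $\theta^{r(F)}\prod_uP(u,F(u))$, where $u$ ranges over the states that are not roots. By the matrix forest theorem~\cite{CA}, the entry $(s,\rho)$ of $\theta(\theta I+I-P)^{-1}$ is the total weight of the forests in which $s$ leads to the root $\rho$, divided by the total weight of all forests. Multiply the numerator and the denominator by $\prod_uA_u$ and expand. The denominator is positive because the forest without arcs has positive weight.
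\end{proof}

\begin{lemma}\label{le:average}
Let $b,b'\in\R_{\ge0}^\Phi$ be nonzero, and let $\alpha,\alpha'$ be the averages of numbers $g_\phi\in[0,1]$ with weights $b$ and $b'$. Then $|\alpha-\alpha'|\le\sum_\phi|b_\phi-b'_\phi|\big/\sum_\phi b_\phi$.
\end{lemma}

\begin{proof}
Since $\sum_\phi b'_\phi(g_\phi-\alpha')=0$, we have $(\alpha-\alpha')\sum_\phi b_\phi=\sum_\phi(b_\phi-b'_\phi)(g_\phi-\alpha')$.
\end{proof}

\subsection{Monomial strategies}

\begin{definition}
A \emph{monomial strategy} is a pair $(c,e)$, where $c$ is a weight vector and $e\in\Q^{\A}$. It defines the weight vectors $a(\theta)_{si}=c_{si}\theta^{e_{si}}$ for $\theta>0$. Given a game, we put
\[
w_\theta(s)=\min_j\pi_\theta(s,a(\theta),j),\qquad w_0(s)=\lim_{\theta\to0}w_\theta(s).
\]
\end{definition}

The limit exists by Lemma~\ref{le:forest}, because each $m_\phi$ is a constant times a power of $\theta$. The vector $w_\theta$ is the value of the discounted Markov decision process that the minimizer faces against $a(\theta)$. Suppose that the maximizer plays according to $a(\theta)$ at a state $s$, and that the minimizer plays any mixed action. If $g$ is the resulting payoff and $s'$ is the next state, then Bellman's equation gives $w_\theta(s)\le\E[\lambda g+(1-\lambda)w_\theta(s')]$. Equivalently,
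\begin{equation}\label{eq:bellman}
\E\bigl[w_\theta(s')-w_\theta(s)\bigr]\ge\theta\,\E\bigl[w_\theta(s)-g\bigr].
\end{equation}

\section{The two bounds}

We first describe the games used for the lower bound. Fix $k\ge2$ and $v\in[1/2,1)$, and put $B=(k-1)v/(1-v)\ge1$. Suppose that the actions of each player at a state $s$ carry labels from $\{1,\dots,k\}$, and that each label is used by both players. For $u\in\R_{>0}^k$, define
\[
r^u_{ij}=\begin{cases}B&\text{if }i=j,\\ u_i/u_j&\text{if }i\ne j.\end{cases}
\]
Let $p>0$ satisfy $p\,r^u_{ij}\le1/2$ for all $i,j$. The game $G(u,p)$ consists of the state $s$, where the payoff is $v$, a winning sink with payoff $1$, and a losing sink with payoff $0$. If the players choose actions with labels $i$ and $j$ at $s$, then the play leaves $s$ with probability $p\,r^u_{ij}$. In that case it moves to the winning sink if $i=j$, and to the losing sink otherwise.

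We measure the distance between parameters by Hilbert's projective metric
\[
d(u,u')=\max_{i\ne j}\log\frac{u_iu'_j}{u_ju'_i}.
\]
The next two theorems are proved in Sections~\ref{se:lower} and~\ref{se:upper} respectively.

\begin{theorem}\label{th:lower}
Starting from $s$, all finite-horizon values and the uniform value of $G(u,p)$ equal $v$. Moreover, let $U$ be a set of $M$ vectors at pairwise distances at least $R$, where $BM^3e^{-R/2}\le1$, and let $p$ be admissible for all of them. If $\omega^u$ denotes the guaranteed payoff in $G(u,p)$, then every strategy $\sigma$ satisfies
\[
\sum_{u\in U}\omega^u(s,\sigma)\le3.
\]
\end{theorem}

\begin{theorem}\label{th:upper}
For every shape and every $\eps>0$ there is a constant $C$ with the following property. For each $\delta\in(0,1/2]$ there is a set $\Sigma$ of at most $C(\log1/\delta)^D$ strategies such that, for every game in $\G(\delta)$, some $\sigma\in\Sigma$ satisfies
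\[
\gamma_n(s,\sigma,\tau)\ge v(s)-\eps\qquad\text{for all $s$, all $\tau$, and all $n\ge\delta^{-C}$.}
\]
\end{theorem}

They imply the results announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{th:sequence}]
Take $k=2$. For every $M\ge1$, choose $R_M$ such that $BM^3e^{-R_M/2}\le1$, and let $U_M$ consist of the vectors $(e^{hR_M},1)$ with $h=0,\dots,M-1$. Choose $p_M$ so small that all absorption probabilities of the games $G(u,p_M)$, $u\in U_M$, are at most $1/(2M)$. List these games in blocks, for $M=1,2,\dots$.

The resulting sequence converges to the game that never leaves $s$, in which all values equal $v$. By Theorem~\ref{th:lower}, the payoffs guaranteed by a fixed strategy add up to at most $3$ in each block. The first $L$ games belong to at most $\sqrt{2L}+1$ blocks. Hence the mean of the first $L$ guaranteed payoffs is at most $3(\sqrt{2L}+1)/L$.
\end{proof}

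\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper bound follows from Theorem~\ref{th:upper}. For the lower bound we may assume that $D>0$. Put $v=(1+\eps)/2$ and choose an integer $M$ such that $M(v-\eps)>3$. Let $\bar B$ be the largest of the numbers $(k_s-1)v/(1-v)$, and choose $R>0$ such that $\bar BM^3e^{-R/2}\le1$. For $\delta\le1/(2\bar B)$, put
\[
H=\Bigl\lfloor\frac{1}{2R}\log\frac1{2\bar B\delta}\Bigr\rfloor,\qquad p=\frac{e^{-RH}}{2\bar B}.
\]

Make all states with $k_s=1$ absorbing, and use two of them as the sinks. For each other state $s$, let $U_s$ be the set of vectors in $\R_{>0}^{k_s}$ whose last coordinate is $1$ and whose other coordinates belong to $\{1,e^R,\dots,e^{HR}\}$. These vectors are at pairwise distances at least $R$. Choose $u^s\in U_s$ for each such $s$, and give $s$ the payoffs and transitions of $G(u^s,p)$. All probabilities of leaving $s$ lie between $pe^{-RH}\ge\delta$ and $1/2$. We thus obtain $(H+1)^D$ games in $\G(\delta)$.

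The payoff that a strategy guarantees from $s$ depends only on $u^s$. By Theorem~\ref{th:lower}, it is at least $v-\eps$ for fewer than $M$ vectors of $U_s$. Therefore a strategy is $\eps$-optimal in at most $M^N$ of our games, and $\mathcal N(\eps,\delta)\ge(H+1)^D/M^N$.
\end{proof}

\section{Games with one nonabsorbing state}\label{se:lower}

In this section we prove Theorem~\ref{th:lower}. We begin with the values.

\begin{lemma}\label{le:value}
In $G(u,p)$, each player has a stationary strategy under which the expected payoff equals $v$ at every stage, whatever the opponent does.
\end{lemma}

\begin{proof}
Let the maximizer play the label $i$ with probability $x_i$ proportional to $1/u_i$. Against the label $j$, the play moves to the winning sink with probability $pBx_j$, and to the losing sink with probability $p\sum_{i\ne j}x_iu_i/u_j=p(k-1)x_j$. Conditionally on absorption, the expected payoff is thus $B/(B+k-1)=v$, which is also the payoff at $s$. If the minimizer plays $j$ with probability $y_j$ proportional to $u_j$, then the two probabilities against the label $i$ are $pBy_i$ and $p(k-1)y_i$, and the conclusion is the same.
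\end{proof}

We now define one strategy $\tau$ of the minimizer for all $u\in U$. Suppose that the play is still at $s$ at stage $t$, and that the labels $(i_1,j_1),\dots,(i_{t-1},j_{t-1})$ have been played. Put
\[
\mu_t(u)=\prod_{n<t}\bigl(1-p\,r^u_{i_nj_n}\bigr),\qquad
\nu_t=\sum_{u\in U}\mu_t(u),\qquad
P_t=\sum_{u\in U}\mu_t(u)\,r^u.
\]
The $k\times k$ matrix $P_t$ has positive entries. By the Perron--Frobenius theorem, there are a positive probability vector $y_t$ and a number $\Lambda_t>0$ such that $P_ty_t=\Lambda_ty_t$. The strategy $\tau$ draws a label according to $y_t$ and plays a fixed action with this label.

\begin{lemma}\label{le:perron}
We always have $B\nu_t/\Lambda_t\le1$. If $\nu_t>2$, then $B\nu_t/\Lambda_t\le1/M$.
\end{lemma}

\begin{proof}
For all $i,j$ we have $\Lambda_ty_t(i)\ge P_t(i,j)y_t(j)$. Taking $i=j$ gives $\Lambda_t\ge B\nu_t$. Multiplying the inequalities for $(i,j)$ and $(j,i)$ gives $\Lambda_t^2\ge P_t(i,j)P_t(j,i)$.

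Suppose that $\nu_t>2$. Since each $\mu_t(u)$ is at most $1$, the two largest of these numbers, say $\mu_t(u)$ and $\mu_t(u')$, exceed $1/M$. Choose $i\ne j$ that attain the maximum in $d(u,u')$. Then
\[
\Lambda_t^2\ge\mu_t(u)\frac{u_i}{u_j}\cdot\mu_t(u')\frac{u'_j}{u'_i}\ge\frac{e^R}{M^2}.
\]
As $\nu_t\le M$, we get $B\nu_t/\Lambda_t\le BM^2e^{-R/2}\le1/M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
The first assertion follows from Lemma~\ref{le:value}. Fix $\sigma$, and let $W(u)$ be the probability of reaching the winning sink of $G(u,p)$ under $(\sigma,\tau)$. All entries of $r^u$ are positive, so the play is absorbed almost surely. Hence $\omega^u(s,\sigma)\le W(u)$.

Let $\E^*$ denote expectation over the infinite sequence of actions generated by $\sigma$ and $\tau$ when the state is kept equal to $s$. The law of this sequence does not depend on $u$. The probability that $G(u,p)$ moves to the winning sink at stage $t$ is $\E^*[\mu_t(u)\,pB\,\mathbf 1_{i_t=j_t}]$. Given the past and the current action of the maximizer, the label $j_t$ has law $y_t$. Therefore
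\[
\sum_{u\in U}W(u)=\sum_{t\ge1}\E^*\bigl[pB\nu_t\,y_t(i_t)\bigr].
\]
On the other hand, $\nu_t-\nu_{t+1}=pP_t(i_t,j_t)$. Under the same conditioning, this quantity has expectation $p(P_ty_t)(i_t)=p\Lambda_ty_t(i_t)$. Since $\nu_t$ and $\Lambda_t$ are determined by the past, we obtain
\[
\sum_{u\in U}W(u)=\E^*\Bigl[\sum_{t\ge1}\frac{B\nu_t}{\Lambda_t}\,(\nu_t-\nu_{t+1})\Bigr].
\]
The sequence $(\nu_t)$ is nonnegative and decreasing, and $\nu_1=M$. By Lemma~\ref{le:perron}, the stages with $\nu_t>2$ contribute at most $1$ to the inner sum, and the remaining stages contribute at most $2$.
\end{proof}

\section{General stochastic games}\label{se:upper}

We now prove Theorem~\ref{th:upper}. Throughout this section, $0<\eps\le1/6$ and $0<\delta\le1/2$. Constants depend only on the shape and on $\eps$. In particular, every constant is at most $\delta^{-K}$ for some constant $K$.

\subsection{A short list of monomial strategies}

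The logarithms of the ratios $m_\phi/m_\psi$ are affine functions of $\log a$ and $\log\theta$, and their linear parts do not depend on the game. This allows us to control the exponents and the coefficients of a monomial strategy separately.

\begin{proposition}\label{pr:monomial}
There are a finite set $E\subset\Q^{\A}$ and a constant $K$ such that every game in $\G(\delta)$ has a monomial strategy $(c,e)$ with the following properties:
\begin{enumerate}
\item[(a)] $e\in E$, and $|\log c_{si}|\le K\log(1/\delta)$ whenever $c_{si}\ne0$;
\item[(b)] for each state $s$, at most $k_s$ of the numbers $c_{si}$ are nonzero;
\item[(c)] $w_0(s)\ge v(s)-\eps$ for all $s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\theta_n\to0$, and let $x^n$ be an optimal stationary strategy of the $\theta_n$-discounted game, as in Theorem~\ref{th:classical}. After passing to a subsequence, all $x^n$ have the same support $T\subset\A$. Put
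\[
z^n=\bigl((\log x^n_{si})_{(s,i)\in T},\ \log\theta_n\bigr)\in\R^T\times\R.
\]
Let $\Lf$ be the finite set of linear forms on this space with integer coefficients in $[-N,N]$. For a fixed pure stationary strategy $j$, the set of $\phi$ such that $m_\phi\ne0$ is the same for all $\theta>0$ and all weight vectors with support $T$. If $\phi$ and $\psi$ belong to this set, then \eqref{eq:weights} gives
\begin{equation}\label{eq:ratio}
\log(m_\phi/m_\psi)=\ell(\log a,\log\theta)+\beta,\qquad\text{where }\ell\in\Lf\text{ and }|\beta|\le N\log(1/\delta).
\end{equation}

Passing to a further subsequence, we may assume that $\ell(z^n)$ converges in $[-\infty,+\infty]$ for each $\ell\in\Lf$. Let $\Lf_0$ be the set of forms with a finite limit, and let $V$ be the intersection of their kernels. These forms span the dual of $V^\perp$. Hence the orthogonal projection of $z^n$ on $V^\perp$ converges to a vector $y$.

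We first choose the exponents. For large $n$, every $\ell\in\Lf\setminus\Lf_0$ has, at the projection of $z^n$ on $V$, the sign of its infinite limit. This applies to the last coordinate, whose limit is $-\infty$. Approximate this projection by a rational vector of $V$, and divide by its last coordinate. We obtain a rational vector $(e,1)\in V$ such that
\begin{equation}\label{eq:signs}
\lim_{\theta\to0}\ell(e,1)\log\theta=\lim_n\ell(z^n)\qquad\text{for all }\ell\in\Lf\setminus\Lf_0.
\end{equation}
These requirements depend only on $T$ and on which forms tend to $-\infty$, to a finite limit, or to $+\infty$. There are finitely many such patterns. We fix one vector $e$ for each pattern that occurs in some game, extend it by zero outside $T$, and let $E$ be the set of these vectors.

We next choose the coefficients. Put $Q=\log(|\Phi|/\eps)$. For each triple $(j,\phi,\psi)$ such that the form $\ell$ in \eqref{eq:ratio} belongs to $\Lf_0$, put $\xi=\ell(y)+\beta$, and impose on $z\in\R^T\times\R$ the condition
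\begin{equation}\label{eq:system}
\ell(z)+\beta=\xi\quad\text{if }|\xi|\le Q,\qquad\qquad \ell(z)+\beta\le-Q\quad\text{if }\xi<-Q.
\end{equation}
No condition is imposed if $\xi>Q$. The vector $y$ satisfies this system. Its rows belong to $\Lf$, and its constant terms are at most $Q+N\log(1/\delta)$ in absolute value. A minimal face of the set of solutions is an affine space defined by some of these rows, taken as equations. By Cramer's rule, there is thus a solution $z$ of norm $O(\log(1/\delta))$. Subtracting a multiple of $(e,1)\in V$ does not affect \eqref{eq:system}. Since $E$ is finite, we can make the last coordinate of $z$ vanish in this way while keeping a bound of the same order. Write $z=((\log c_{si})_{(s,i)\in T},0)$, and put $c_{si}=0$ outside $T$. Then (a) and (b) hold.

To prove (c), fix $s$ and $j$. Choose $\psi$ whose weight at $(x^n,\theta_n)$ is maximal for infinitely many $n$. Let $b_\phi\in[0,1]$ be the limit of $m_\phi/m_\psi$ along $(x^n,\theta_n)$, and let $b'_\phi$ be its limit along $(a(\theta),\theta)$ as $\theta\to0$. If $m_\phi=0$, then both limits vanish. If the form $\ell$ in \eqref{eq:ratio} is not in $\Lf_0$, then its limit is $-\infty$, and both vanish by \eqref{eq:signs}. In the remaining case, \eqref{eq:system} shows that $b_\phi$ and $b'_\phi$ are either equal or both at most $\exp(-Q)=\eps/|\Phi|$. Since $b_\psi=b'_\psi=1$, Lemmas~\ref{le:forest} and~\ref{le:average} give
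\[
\lim_{\theta\to0}\pi_\theta(s,a(\theta),j)\ge\lim_n\pi_{\theta_n}(s,x^n,j)-\eps\ge\lim_nv_{\theta_n}(s)-\eps=v(s)-\eps.
\]
It remains to take the minimum over $j$.
\end{proof}

\begin{lemma}\label{le:list}
There is a set $\mathcal M$ of $O((\log1/\delta)^D)$ monomial strategies, all satisfying condition \textup{(a)} above with a larger constant $K$, such that for every game in $\G(\delta)$ some element of $\mathcal M$ has $w_0\ge v-2\eps$.
\end{lemma}

\begin{proof}
Take the strategy given by Proposition~\ref{pr:monomial}. At each state, divide the coefficients by a nonzero one among them. This does not change the stationary strategies that they define. Choose $\eta>0$ such that $\exp(N\eta)-1\le\eps$, and round the logarithms of the other nonzero coefficients to multiples of $\eta$. Each weight $m_\phi$ changes by a factor between $\exp(-N\eta)$ and $\exp(N\eta)$. By Lemma~\ref{le:average}, each $w_\theta(s)$ changes by at most $\eps$.

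There are boundedly many choices for $e$, for the support, and for the coefficients normalized to $1$. By (b), at most $D$ coefficients remain, and each of them has $O(\log1/\delta)$ possible values.
\end{proof}

Let $\kappa\in(0,1]$ be the inverse of a common denominator of the vectors in $E$. We write $\|\cdot\|$ for the supremum norm.

\begin{lemma}\label{le:variation}
There is a constant $K_1$ such that, for every game in $\G(\delta)$ and every $(c,e)\in\mathcal M$,
\[
\|w_\theta-w_{\theta'}\|\le\delta^{-K_1}\,|\theta^\kappa-\theta'^{\,\kappa}|\qquad\text{for all }\theta,\theta'\in[0,1].
\]
\end{lemma}

\begin{proof}
Fix $s$ and $j$, and put $f(\theta)=\pi_\theta(s,a(\theta),j)$. Every nonzero weight has the form $m_\phi=b_\phi\theta^{d_\phi}$. The exponents $d_\phi\in\kappa\Z$ are bounded by a constant, and the ratio of any two nonzero coefficients $b_\phi$ is at most $\delta^{-N(2K+1)}$. Let $d$ be the least exponent that occurs. Differentiating the formula of Lemma~\ref{le:forest}, we get
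\[
\theta f'(\theta)=\sum_\phi\frac{m_\phi}{\sum_\psi m_\psi}\,\bigl(g_\phi-f(\theta)\bigr)(d_\phi-d).
\]
If $d_\phi>d$ and $\theta\le1$, then the fraction is at most $\delta^{-N(2K+1)}\theta^\kappa$. Hence $|f'(\theta)|\le\delta^{-K_1}\kappa\,\theta^{\kappa-1}$ for a suitable constant $K_1$. Integrate this inequality and take the minimum over $j$.
\end{proof}

\subsection{From monomial strategies to long horizons}

We adapt the construction of Mertens and Neyman~\cite{MN}. The vectors $w_\theta$ appear only in the analysis, and the strategy does not use them. For $h\ge1$, put
\[
\theta(h)=h^{-1-\kappa},\qquad \Psi(h)=\int_h^\infty\theta(x)\,dx=\frac{h^{-\kappa}}{\kappa}.
\]

\begin{lemma}\label{le:threshold}
There is a constant $K_2\ge2$ such that the following holds with $h_1=\delta^{-K_2}$. For every game in $\G(\delta)$, every $(c,e)\in\mathcal M$, and all $h,h'\ge h_1$ with $|h-h'|\le2$, we have
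\begin{gather}
\|w_{\theta(h)}-w_0\|\le\eps,\qquad\Psi(h)\le\eps,\label{eq:small}\\
\|w_{\theta(h')}-w_{\theta(h)}\|\le\eps\,\theta(h),\label{eq:slow}\\
\Psi(h)-\Psi(h')\ge\theta(h)\,(h'-h-\eps).\label{eq:taylor}
\end{gather}
\end{lemma}

\begin{proof}
Since $h\ge4$, we have $h/2\le h'\le2h$. By Lemma~\ref{le:variation}, the first quantity in \eqref{eq:small} is at most $\delta^{-K_1}h^{-\kappa-\kappa^2}$. By the same lemma and the mean value theorem, the left-hand side of \eqref{eq:slow} is $\theta(h)\cdot O(\delta^{-K_1}h^{-\kappa^2})$. Taylor's formula gives $\Psi(h)-\Psi(h')=\theta(h)(h'-h+O(1/h))$. All the claims therefore hold when $K_2$ is large enough.
\end{proof}

Take $(c,e)\in\mathcal M$, a payoff function $\hat g$ with values in $[0,1]$, and a vector $\hat w\in[0,1]^S$. We define a strategy $\sigma(c,e,\hat g,\hat w)$ that maintains a real counter $h_t$, starting from $h_1$. At stage $t$, it plays according to the weight vector $a(\theta(h_t))$. It then computes $\hat g_t=\hat g(s_t,i_t,j_t)$ and sets
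\begin{equation}\label{eq:counter}
h_{t+1}=\max\bigl(h_1,\ h_t+\hat g_t-\hat w(s_t)+6\eps\bigr).
\end{equation}
Note that $|h_{t+1}-h_t|\le2$.

\begin{proposition}\label{pr:counter}
Suppose that a game in $\G(\delta)$ satisfies $\|g-\hat g\|\le\eps$ and $\|w_0-\hat w\|\le\eps$. Then $\sigma=\sigma(c,e,\hat g,\hat w)$ satisfies
\[
\gamma_n(s,\sigma,\tau)\ge w_0(s)-12\eps\qquad\text{for all $s$, all $\tau$, and all }n\ge\frac{2}{\eps^2\theta(h_1)}.
\]
\end{proposition}

\begin{proof}
Fix $s_1=s$ and $\tau$. Put $\theta_t=\theta(h_t)$ and
\[
Y_t=w_{\theta_t}(s_t)-\Psi(h_t)\in[-\eps,1].
\]
Let $\E_t$ denote the expectation conditional on the history up to the state $s_t$. By \eqref{eq:bellman}, \eqref{eq:small} and the assumptions,
\[
\E_t\bigl[w_{\theta_t}(s_{t+1})-w_{\theta_t}(s_t)\bigr]\ge\theta_t\,\E_t\bigl[\hat w(s_t)-\hat g_t-3\eps\bigr].
\]
By \eqref{eq:slow}, we have $w_{\theta_{t+1}}(s_{t+1})-w_{\theta_t}(s_{t+1})\ge-\eps\theta_t$. By \eqref{eq:taylor} and \eqref{eq:counter}, we have
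\[
\Psi(h_t)-\Psi(h_{t+1})\ge\theta_t\bigl(\hat g_t-\hat w(s_t)+5\eps\bigr).
\]
The sum of these three inequalities gives $\E_t[Y_{t+1}-Y_t]\ge\eps\theta_t$.

This has two consequences. First, $\E[Y_t]\ge Y_1$, and so \eqref{eq:small} yields
\begin{equation}\label{eq:level}
\E[\hat w(s_t)]\ge\E[Y_t]-2\eps\ge Y_1-2\eps\ge w_0(s)-4\eps.
\end{equation}
Second, $\E[\sum_t\theta_t]\le2/\eps$, because $Y_t\in[-\eps,1]$. Hence the number $Z$ of stages at which the counter equals $h_1$ satisfies $\E[Z]\le2/(\eps\theta(h_1))$.

If $h_{t+1}>h_1$, then $h_{t+1}-h_t=\hat g_t-\hat w(s_t)+6\eps$. If $h_{t+1}=h_1$, then $h_{t+1}-h_t\le0\le\hat g_t-\hat w(s_t)+6\eps+1$. Summing over $t\le n$, we obtain
\[
0\le h_{n+1}-h_1\le\sum_{t=1}^n\bigl(\hat g_t-\hat w(s_t)+6\eps\bigr)+Z.
\]
Take expectations, and use \eqref{eq:level} together with $g_t\ge\hat g_t-\eps$. This gives
\[
\gamma_n(s,\sigma,\tau)\ge w_0(s)-11\eps-\frac{2}{n\,\eps\,\theta(h_1)},
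\]
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $\Sigma$ consist of the strategies $\sigma(c,e,\hat g,\hat w)$, where $(c,e)\in\mathcal M$ and all entries of $\hat g$ and $\hat w$ belong to $\eps\Z\cap[0,1]$. There are boundedly many pairs $(\hat g,\hat w)$, so $|\Sigma|=O((\log1/\delta)^D)$.

Given a game in $\G(\delta)$, choose $(c,e)$ by Lemma~\ref{le:list}, and obtain $\hat g$ and $\hat w$ by rounding $g$ and $w_0$ down. By Proposition~\ref{pr:counter}, the resulting strategy secures $v(s)-14\eps$ for all horizons $n\ge2\eps^{-2}h_1^{1+\kappa}$. This threshold is at most $\delta^{-C}$ for a suitable constant $C$. Replacing $\eps$ by $\eps/14$ completes the proof.
\end{proof}

\begin{remark}
The vanishing probabilities in Theorem~\ref{th:sequence} are essential. Suppose that $\Gamma_l\to\Gamma$ within one class $\G(\delta)$, and choose $(c,e)$ for $\Gamma$. For large $l$, the transitions of $\Gamma_l$ and $\Gamma$ have the same support. By Lemmas~\ref{le:forest} and~\ref{le:average}, the vectors $w_0$ of $\Gamma_l$ converge to that of $\Gamma$. Proposition~\ref{pr:counter} then applies to all $\Gamma_l$ with $l$ large, with one strategy and one bound on the horizon.
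\end{remark}

\section{Concluding remarks}

We gave a negative answer to Question~\ref{q:robust}, and we found the order of growth of the number of strategies that a player needs. The exponent $D$ counts the scales that describe a stationary strategy with small supports. Thus, in the worst case, memory does not reduce the amount of information required about the transitions, and the games that require memory do not increase it.

The constants in Theorem~\ref{th:main} depend on the shape and on $\eps$, and we have not tried to optimize them. Our lower bound uses two sinks, so the exact exponent remains to be found for shapes in which fewer than two states have $k_s=1$. It would also be interesting to compute the exponent for a prescribed semialgebraic family of games, and to describe the families for which a finite list of strategies suffices.

\end{document}
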